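\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ram}{\operatorname{ram}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Normality of zero loci of characters]{On the normality of the zero loci of\\ irreducible characters of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irreducible character of a simple Lie algebra of rank at least two, once its factors of Weyl denominator type are removed, is either $1$ or defines a normal irreducible hypersurface in the maximal torus. This holds for every type and every weight, in characteristic zero and in every characteristic that exceeds the Coxeter number and is prime to the dimension. In characteristic zero and rank at least four, all the other level sets are irreducible too, with one exception coming from the adjoint representation of $SL(n)$.

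For $SL(n)$, $n\geq 3$, this gives the following. Let $\chi$ be a non-trivial irreducible character with highest weight $(\mu_1,\dots,\mu_{n-1},0)$, where the integers $\mu_j+n-j$ have no common factor. Then for every $d\geq 1$ the equation $\chi(g^d)=0$ defines a normal irreducible subvariety of $SL(n,\C)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{R2}, Rajan explained the unique factorization of tensor products found in \cite{R1} by an irreducibility property of characters. For a dominant regular weight $\lambda$ of a simple Lie algebra, let $C(\lambda)$ be the Weyl numerator attached to $\lambda$, divided by its largest factor of Weyl denominator type (see Section \ref{sec:main}). It lies in the ring $\Z[P]^W$ of Weyl group invariants in the group ring of the weight lattice.

\begin{theorem}[Rajan]\label{thm:rajan}
Suppose that the rank is at least two and $C(\lambda)\neq 1$. For a certain infinite family of weights of $F_4$ and $G_2$, suppose also that Assumption NMFG of \cite{R2} holds. Then $C(\lambda)$ is irreducible in $\C[P]^W$.
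\end{theorem}

Thus $\C[P]^W/(C(\lambda))$ is a domain. We prove that it is an \emph{integrally closed} domain, and that so is the larger ring $\C[P]/(C(\lambda))$. No extra assumption is needed. The result also holds in positive characteristic, under a condition that cannot be omitted; the arithmetic method of \cite{R2} is confined to characteristic zero. For $GL(n)$ the statement reads as follows.

\begin{theorem}\label{thm:gl}
Let $a_1>\dots>a_n=0$ be integers, not in arithmetic progression, with greatest common divisor $d$. Let $\F$ be an algebraically closed field, of characteristic zero or of a characteristic $p>n$ modulo which the $a_j$ are distinct. Then the quotient of $\F[t_1^{\pm1},\dots,t_n^{\pm1}]$ by
\[ \det(t_i^{a_j})\Big/\prod_{i<j}(t_i^d-t_j^d) \]
is a normal domain.
\end{theorem}

The general statement is Theorem \ref{thm:main}. Theorem \ref{thm:fibres} then replaces $C(\lambda)$ by $C(\lambda)-a$, for an arbitrary constant $a$.

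Over $\C$, the irreducibility in Theorem \ref{thm:gl} is due to Dvornicich and Zannier \cite{DZ} and to Rajan \cite{R2}. In positive characteristic, irreducibility criteria for Schur polynomials are given in \cite{Z}, and reducible examples in \cite{Mo}. For the determinants occurring in types $A$, $B$, $C$, irreducibility is closely related to the multiple transitivity of sectional monodromy groups of curves, studied by Rathmann \cite{Ra} and Kadets \cite{K}.

Here is the idea of the proof. We show that the singular locus of the hypersurface $C(\lambda)=0$ has codimension at least three in the torus. Normality follows, and so does irreducibility, by a connectedness theorem. In types $A$, $B$, $C$ the bound comes from the geometry of a rational curve, and in type $G_2$ from an identity between invariants. For the remaining types we use induction on the rank. A singular locus of codimension two must reach a two-dimensional orbit of a toric compactification, and this singles out two nodes of the Dynkin diagram. We move these nodes along the diagram until a contradiction appears. The cofactor expansions used for this come from \cite{R1,R2}, as does the idea of exploiting the three corners of the diagrams $D$ and $E$. Theorem \ref{thm:rajan} itself is not used.

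Section \ref{sec:main} states the main theorems, and Section \ref{sec:groups} gives the version for algebraic groups. Section \ref{sec:cof} sets up the cofactor expansions. Section \ref{sec:key} reduces Theorem \ref{thm:main} to the bound on the singular locus, which is proved in Sections \ref{sec:ABC}--\ref{sec:F}. Theorem \ref{thm:fibres} is proved in Section \ref{sec:fibres}.

\section{Simple Lie algebras}\label{sec:main}

\subsection{Notation}
We refer to \cite{B} for root systems. Let $\Phi$ be an irreducible reduced root system of rank $r\geq2$, with Weyl group $W$, root lattice $Q$, weight lattice $P$ and Coxeter number $h$. Let $\Delta$ be the set of nodes of its Dynkin diagram. A \emph{corner} is a node with only one neighbour. The simple roots, fundamental weights and fundamental coweights are $\alpha_l$, $\omega_l$, $\omega_l^*$, and the coroot of $\beta$ is $\beta^*$. A subset $K\subset\Delta$ has a root system $\Phi_K$ and a Weyl group $W_K$.

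Let $m(\Phi)\in\{1,2,3\}$ be the squared ratio of the root lengths, and put
\[ \rho=\sum_l\omega_l,\qquad \tilde\rho=\sum_{\alpha_l\text{ long}}\omega_l+m(\Phi)\sum_{\alpha_l\text{ short}}\omega_l. \]
In the simply laced case all roots count as long. Throughout, $\lambda=\sum m_l\omega_l$ is a weight with all $m_l\geq1$, and
\[ S(\lambda)=\sum_{w\in W}\epsilon(w)e^{w\lambda}. \]
The irreducible module $V_{\lambda-\rho}$ has character $\chi_{\lambda-\rho}=S(\lambda)/S(\rho)$.

\subsection{Factors of Weyl denominator type}\label{ss:den}
For $\beta\in\Phi$ let $d_\beta$ be the greatest common divisor of the integers $\langle w\beta^*,\lambda\rangle$, $w\in W$. Define
\[ D(\lambda)=\prod_{\beta>0}\bigl(e^{d_\beta\beta/2}-e^{-d_\beta\beta/2}\bigr),\qquad C(\lambda)=S(\lambda)/D(\lambda). \]
The lattice spanned by $W\beta^*$ has the basis
\begin{equation}\label{eq:basis}
\kappa_l(\beta)\,\alpha_l^*\quad(l\in\Delta),\qquad \kappa_l(\beta)=\max\bigl(1,|\alpha_l|^2/|\beta|^2\bigr).
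\end{equation}
So if $d=\gcd(m_l)$, then $d_\beta=d$ for long roots, and $d_\beta$ is $d$ or $m(\Phi)d$ for short roots. Hence $\Phi'=\{d_\beta\beta\}$ is a root system with Weyl group $W$, similar to $\Phi$ or to its dual. Its Weyl weight $\rho'$ is $d\rho$ or $d\tilde\rho$, and $D(\lambda)=S(\rho')$. This is the factor removed in \cite{R2}, where the role of $\tilde\rho$ is credited to Deligne.

Call $\lambda$ \emph{primitive} if all $d_\beta=1$. Every $\lambda$ is a primitive weight of $\Phi'$, and $C(\lambda)$ is the irreducible character for $\Phi'$ of highest weight $\lambda-\rho'$. It equals $1$ exactly when $\lambda$ is a multiple of $\rho$ or $\tilde\rho$.

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Suppose that $\lambda$ is not a multiple of $\rho$ or $\tilde\rho$. Let $\F$ be an algebraically closed field of characteristic $p$, where either $p=0$, or $p>h$ and $p\nmid\dim V_{\lambda-\rho}$. Let $L\supset P$ be a lattice such that $[L:P]$ is finite and non-zero in $\F$. Then
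\[ \F[L]/(C(\lambda))\qquad\text{and}\qquad \F[P]^W/(C(\lambda)) \]
are normal domains. In particular, in rank two the curve $C(\lambda)=0$ is smooth and irreducible.
\end{theorem}

Theorem \ref{thm:gl} follows: its hypersurface is the product of $\mathbb G_m$ with the quotient, by the centre, of the hypersurface for $SL(n)$.

\begin{theorem}\label{thm:fibres}
Suppose that $r\geq4$ and that $\lambda$ is not a multiple of $\rho$ or $\tilde\rho$. Let $a\in\C$, and let $L\supset P$ be a lattice with $[L:P]$ finite. Then $C(\lambda)-a$ is irreducible in $\C[L]$, unless $\Phi=A_r$, $\lambda$ is a multiple of $\rho+\omega_1+\omega_r$, and $a=-1$. With the same exception, $\C[L]/(C(\lambda)-a)$ is normal if $\Phi$ has type $A$, $D$, $E$ or $F$.
\end{theorem}

The exception is real, since $\chi_{\omega_1+\omega_r}+1=\chi_{\omega_1}\chi_{\omega_r}$ in type $A_r$.

\begin{remark}
In Theorem \ref{thm:main}, ``normal'' cannot be improved to ``regular in codimension two'' or to ``factorial''. In type $A_r$ with $r\geq3$, we have $C(\rho+2\omega_2)=\chi_{\omega_2}^2-\chi_{\omega_1}\chi_{\omega_3}$, a quadric of rank three in the polynomial ring $\F[P]^W$.
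\end{remark}

\begin{remark}
In rank two, for $p>h$, the condition $p\nmid\dim V_{\lambda-\rho}$ is also necessary. Suppose it fails. If $p\mid d$, then $C(\lambda)$ is a $p$-th power. If not, the dimension formula for $\Phi'$ shows that $C(\lambda)$ vanishes at the identity, and its differential there is $W$-invariant, hence zero.

In every rank, even irreducibility can fail without this condition. For $\lambda=(p^{r-1},\dots,p,1,0)$ in type $A_r$, $S(\lambda)$ is a Moore determinant, which is a product of linear forms.
\end{remark}

\begin{remark}
For $a\neq0$ we do not settle ranks two and three, nor normality in types $B$ and $C$. Small ranks do have further exceptions. For $G_2$, the seven-dimensional character $\chi$ satisfies $\chi+1=\prod_{i=1}^3(1+t_i)$, where $t_1t_2t_3=1$. For $C_3$, the surface $\chi_{\omega_2}=-2$ is singular along the curve $(t,1,-1)$.
\end{remark}

\section{Characters of simple algebraic groups}\label{sec:groups}

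Let $G$ be the simply connected group over $\F$ with root system $\Phi$. Identify $\F[P]^W$ with the ring of class functions on $G$.

\begin{theorem}
Under the hypotheses of Theorem \ref{thm:main}, $\mathcal O(G)/(C(\lambda))$ is a normal domain. In particular, if $\lambda$ is primitive and $d\geq1$ is non-zero in $\F$, then $\chi_{\lambda-\rho}(g^d)=0$ defines a normal irreducible subvariety of $G$.
\end{theorem}

\begin{proof}
By Steinberg \cite[\S6, \S8]{St}, the map $G\to\operatorname{Spec}\F[P]^W$ is flat and surjective, with normal irreducible fibres. The inverse image of a normal irreducible variety is therefore normal \cite[Theorem 23.9]{Ma}. It is irreducible because flat maps are open. For the last assertion, note that $C(d\lambda)$ is the function $\chi_{\lambda-\rho}(g^d)$.
\end{proof}

\section{Cofactor expansions}\label{sec:cof}

From now on we assume that
\begin{equation}\label{eq:R}
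6\prod_{\beta>0}\langle\beta^*,\lambda\rangle\neq0\quad\text{in }\F.
\end{equation}
By the dimension formula, this follows from the hypothesis of Theorem \ref{thm:main}. It passes to $\Phi'$ and to every $\Phi_K$. We write $\Sing g$ for the set where a function $g$ and its differential both vanish. The sign $\doteq$ denotes equality up to a monomial and a non-zero constant.

\subsection{The toric boundary}
Let $T=\operatorname{Spec}\F[Q]$, and let $X\supset T$ be the smooth projective toric variety of the fan of Weyl chambers. It is covered by the $W$-translates of an affine space $\A^\Delta$ with coordinates $x_l=e^{-\alpha_l}$. Put $x^\nu=e^{-\nu}$ and
\[ f=\sum_{w\in W}\epsilon(w)x^{\lambda-w\lambda},\qquad \delta=\prod_{\beta>0}(1-x^\beta),\qquad c=f/\delta. \]
These are polynomials with constant term $1$, and $c=x^{\lambda-\rho}\chi_{\lambda-\rho}$.

For $K\subset\Delta$, let $T_K\subset\A^\Delta$ be the orbit on which $x_l\neq0$ exactly for $l\in K$. The restrictions $f_K,\delta_K,c_K$ to $T_K$ are the same polynomials formed for $\Phi_K$ and the labels $(m_l)_{l\in K}$.

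\begin{lemma}\label{lem:sep}
Each $f_K$ is squarefree.
\end{lemma}

\begin{proof}
A repeated factor would give a repeated factor on some edge of the Newton polytope of $f_K$. Up to monomials, the edge polynomials are $W_K$-translates of the separable polynomials $1-x_l^{m_l}$.
\end{proof}

\begin{definition}
A \emph{mirror} is a hypersurface $x^\beta=\zeta$, with $\beta>0$ and $\zeta\in\F^*$. It is a \emph{wall} if $\zeta=1$. It is \emph{good} at the node $l$ if $\zeta^{\kappa_l(\beta)m_l}=1$, and \emph{bad} at $l$ otherwise. It is \emph{$k$-special} if $k$ is its only bad node. For connected $K$, it is a \emph{mirror of $K$} if $\beta\in\Phi_K$ and it is good at all nodes of $K$.
\end{definition}

By \eqref{eq:basis}, the mirrors of $K$ are the components of the factor of Weyl denominator type of $f_K$. The weight $\lambda$ is primitive if and only if all mirrors of $\Delta$ are walls.

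\subsection{Expansion along a node}
The first assertion below is the cofactor expansion of \cite{R1,R2}.

\begin{lemma}\label{lem:cof}
Let $k\in\Delta$, $K=\Delta\setminus\{k\}$, $y=x_k$ and $m=m_k$. Then
\[ f=f_0+y^mf_1+(\text{higher powers of }y), \]
where $f_0=f_K$ and $f_1\doteq\sum_{w\in W_K}\epsilon(w)e^{ws_k\lambda}$. If a $k$-special mirror exists, then neither $y^{2m}$ nor $y^{3m/2}$ occurs in $f$.
\end{lemma}

\begin{proof}
Write $\omega_k^*-w^{-1}\omega_k^*=\sum n_l\alpha_l^*$, with integers $n_l\geq0$. The term indexed by $w$ has degree $N=\sum n_lm_l$ in $y$. Since $\omega_k^*$ and $w^{-1}\omega_k^*$ have the same length, $n_k=0$ only if $w\in W_K$. For the same reason, the sum is a non-zero multiple of $\alpha_k^*$ only if it equals $\alpha_k^*$, that is, if $w\in W_Ks_k$. This gives the expansion, and shows that $n_k=1$ when $m<N\leq2m$.

Let $x^\beta=\zeta$ be $k$-special, and put $\kappa=\kappa_k(\beta)$. The sum $\sum n_l\alpha_l^*$ lies in the lattice spanned by $W\alpha_k^*$, so $\kappa$ times it lies in the lattice \eqref{eq:basis}. If $n_k=1$, then $\zeta^{\kappa(N-m)}=1\neq\zeta^{\kappa m}$, and so $N-m$ does not divide $m$.
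\end{proof}

Whenever a node $k$ has been chosen, $K,y,m,f_0,f_1$ have this meaning.

\section{The key proposition and the proof of the main theorem}\label{sec:key}

\begin{proposition}\label{prop:key}
If $\lambda$ is primitive and \eqref{eq:R} holds, then $\Sing c$ has codimension at least three in $T$.
\end{proposition}

The same bound then holds for $C(\lambda)$ without primitivity, because $T$ is \'etale over the corresponding torus for $\Phi'$.

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
Replacing $\Phi$ by $\Phi'$, we may assume that $\lambda$ is primitive and $\lambda\neq\rho$. The index $M=[L:Q]$ is non-zero in $\F$. By Proposition \ref{prop:key} and Serre's criterion, the hypersurface ring $\F[L]/(C(\lambda))$ is normal.

For irreducibility we may enlarge $L$ to $\frac1MQ$. The toric variety $\tilde X$ for this lattice is smooth, with coordinates $x_l^{1/M}$. The monomials of $C(\lambda)$ define a morphism from $\tilde X$ to a projective space, with image of dimension $r\geq2$. The closure of our hypersurface is the inverse image of a hyperplane. Under a morphism from a complete irreducible variety with image of dimension at least two, such an inverse image is connected \cite[Th\'eor\`eme 7.1]{J}.

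If the closure were reducible, two of its components would therefore meet, and they would do so in codimension two. A component of the intersection cannot meet the torus, by Proposition \ref{prop:key}. It cannot lie in the boundary, by Lemma \ref{lem:sep}. So $\F[L]/(C(\lambda))$ is a domain.

Finally $|W|\neq0$ in $\F$. Hence $\F[P]^W/(C(\lambda))$ is the ring of invariants of the normal domain $\F[P]/(C(\lambda))$, and is a normal domain. \qed

\subsection{Ends of the singular locus}
The next three lemmas serve for types $D$, $E$, $F$. Assume that $r\geq4$, that $\lambda$ is primitive, and that Proposition \ref{prop:key} holds in smaller rank. By Lemma \ref{lem:sep}, $\Sing c$ has codimension at least two in $T$. Let $Z$ be the closure in $X$ of the union of its components of codimension two. It is $W$-stable, and we must show that it is empty.

An \emph{end of type $J$} is a point $z\in Z\cap T_J$ with $|J|=2$. Its coordinates are written $z_i$, $i\in J$. If the two nodes of $J$ are not adjacent, then $c_J=\prod_{i\in J}(1-x_i^{m_i})/(1-x_i)$. At a singular point of this polynomial we have $z_i^{m_i}=1\neq z_i$ for both nodes, and $f_J$ has an ordinary double point.

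\begin{lemma}\label{lem:ends}
\textup{(a)} Every component $Y$ of $Z\cap\overline{T_K}$ has dimension $|K|-2$, meets $T_K$, and contains a $W_K$-translate of an end of type $J\subset K$. Moreover $Y\cap T_K\subset\Sing c_K$.

\textup{(b)} Let $z$ be an end of type $J$, let $k\notin J$ be a corner, and put $K=\Delta\setminus\{k\}$. Then every such $Y$ through $z$ lies in a $k$-special mirror $x^\beta=\zeta$ with $\beta\in\Phi_J$.
\end{lemma}

\begin{proof}
(a) The equations $c=x_l\,\partial c/\partial x_l=0$ hold on $Z\cap\A^\Delta$, so $Z\cap T_K\subset\Sing c_K$. By Lemma \ref{lem:sep}, $Z$ meets every orbit in codimension at least two. On the other hand $\dim Y\geq|K|-2$, as $X$ is smooth. So equality holds and $Y$ meets $T_K$. If $\dim Y>0$, the complete variety $Y$ meets the boundary of $T_K$ in a divisor, and we conclude by induction.

(b) Up to a monomial, $c_K$ is the product of the function $C$ for $\Phi_K$ and of the mirrors of $K$ other than walls. By Proposition \ref{prop:key} for $\Phi_K$, the variety $Y$ lies in one of these mirrors. It is bad at $k$ by primitivity, and $\beta\in\Phi_J$ because $x^\beta(z)\neq0$.
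\end{proof}

Thus it is enough to show that there are no ends.

\begin{lemma}[Moves]\label{lem:move}
Let $z$ be an end of type $J$. Let $I\supset J$ be of type $A_3$, or of type $A_2\times A_1$ with $J$ meeting both components. Suppose that for both $i\in J$ the mirror $x_i=z_i$ is a mirror of the component of $I$ containing $i$. Let $\iota$ be the opposition involution of $I$. Then there is an end $z'$ of type $\iota J$ with $z'_{\iota i}=z_i^{-1}$.
\end{lemma}

\begin{proof}
If $J$ is not connected, $f_J$ has multiplicity two at $z$. If $J$ has type $A_2$, then three mirrors of $I$ pass through $z$, and $f_J$ has multiplicity three there. Indeed, the value at $z$ of the function $C$ for $\Phi_J$ is, up to a unit, a dimension, which is non-zero by \eqref{eq:R}.

So near $z$ the polynomial $f_I$ is a unit times the product of the mirrors through $z$. Its singular locus is the line $x_i=z_i$ $(i\in J)$. By Lemma \ref{lem:ends}(a), this line lies in $Z$. The longest element of $W_I$ carries it to the line $x_{\iota i}=z_i^{-1}$, which contains $z'$.
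\end{proof}

There are three kinds of move. In $A_2\times A_1$ a node \emph{slides} to its neighbour. In $A_3$, either an adjacent pair is \emph{shifted}, or the two outer nodes \emph{swap} their values. Inverting a value does not change the nodes at which it is good.

\begin{lemma}\label{lem:obs}
Let $k\in\Delta$, and let $Y$ be a component of $Z\cap T_K$.

\textup{(a)} The polynomial $f_1/\delta_K$ vanishes on $Y$.

\textup{(b)} Suppose that a $k$-special mirror exists, and that transversally to a general point of $Y$ the hypersurface $f_0=0$ has an ordinary double or triple point. Then at that point $df_1$ is a multiple, possibly zero, of the differential of one of the branches of $f_0$.
\end{lemma}

\begin{proof}
(a) The function $y^{1-m}\partial_y(f/\delta_K)=mf_1/\delta_K+O(y)$ vanishes on $Z\cap T$, hence on $Y$.

(b) Let $u=(u_1,u_2)$ be coordinates on a transversal slice. Let $\phi(u)$ be the initial form of $f_0$, of degree $e\in\{2,3\}$, and let $\ell(u)$ be the linear part of $f_1$. Suppose that $\ell$ is non-zero and does not divide $\phi$. In $(u,y)$-space, $Z$ contains an arc through the origin on which $y\neq0$.

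Along this arc $\partial_uf=0$, and $d\phi$ vanishes only at $0$. Hence $u\sim u_0y^{m/(e-1)}$, where $d\phi(u_0)=-\ell$. As $\ell\nmid\phi$, we have $\phi(u_0)\neq0$. By Euler's identity,
\[ -f(0,y)=f(u,y)-f(0,y)\sim(1-e)\,\phi(u_0)\,y^{me/(e-1)}. \]
This contradicts Lemma \ref{lem:cof}.
\end{proof}

\section{Proof of Proposition \ref{prop:key} for $A$, $B$ and $C$}\label{sec:ABC}

Put $[a]_t=t^a-t^{-a}$. In the usual coordinates, $\lambda=(a_1>\dots>a_n)$ and $S(\lambda)=\det(g_j(t_i))$. Here $g_j=t^{a_j}$ and $a_n=0$ in type $A_{n-1}$, while $g_j=[a_j]_t$ and $a_n>0$ in types $B_n$, $C_n$. We work on the torus with coordinates $t_i$, which is smooth over $T$.

By primitivity, the integers $a_i-a_j$ have no common factor in type $A$, and the $a_i\pm a_j$ have none in types $B$, $C$. Moreover the $2a_j$ are odd with no common factor in type $B$, and the $a_j$ have no common factor in type $C$.

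In type $A$ put $\tau=t$ and $\gamma_j=g_j$. In types $B$ and $C$ put $\tau=t+t^{-1}$, and let $\gamma_j$ be $g_j/[\frac12]_t$ and $g_j/[1]_t$ respectively. The $\gamma_j$ are polynomials in $\tau$ without a common zero, and
\[ \chi_{\lambda-\rho}=\det(\gamma_j(\tau_i))\Big/\prod_{i<j}(\tau_i-\tau_j). \]
Let $\gamma=(\gamma_1,\dots,\gamma_n)$, and let $\cV$ be the span of the $\gamma_j$. In type $A$ we consider only non-zero roots of elements of $\cV$. For $0\neq g\in\cV$, let $\ram(g)$ be the sum over the roots of $g$ of the multiplicity minus one. In types $B$ and $C$, add to this the number of roots among $\pm2$.

Part (b) of the next lemma is a form of the classical general position lemma (compare \cite{Ra,K}), and part (c) uses the usual biduality argument.

\begin{lemma}\label{lem:curve}
\textup{(a)} If $n\geq3$, only finitely many pairs $\tau\neq\tau'$ have proportional $\gamma(\tau)$ and $\gamma(\tau')$.

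\textup{(b)} A general $g\in\cV$ has simple roots, and the values of $\gamma$ at any $n-1$ of them are independent.

\textup{(c)} The general member of any irreducible hypersurface $\Gamma\subset\PP\cV$ has $\ram(g)\leq1$.
\end{lemma}

\begin{proof}
(a) This is clear in type $A$. In the other types, suppose there is a curve of such pairs, and take a place of it where $t=\infty$. There $\gamma_2/\gamma_1$ and $\gamma_3/\gamma_2$ both vanish. This cannot happen at a finite $\tau'$, since the zeros of $\gamma_3$ are simple. So we may assume $t'=\infty$ too. Now
\[ g_j/g_1=t^{a_j-a_1}(1-t^{-2a_j})/(1-t^{-2a_1}). \]
Taking $j=2$ gives $t'=\zeta t(1+O(t^{-2a_2}))$ with $\zeta^{a_1-a_2}=1$. Taking $j\geq3$ then gives $\zeta^{a_1-a_j}=\zeta^{2a_j}=1$. So $\zeta=1$ by primitivity. An $(a_1-a_2)$-th root of $g_2/g_1$ is a local parameter at infinity, so $t'=t$, a contradiction.

(b) The roots are simple because $\gamma$ has no base point and $\gamma,\gamma'$ are generically independent. \'Etale locally they are functions of $g$, with $d\tau_i(\dot g)=-\dot g(\tau_i)/g'(\tau_i)$. Suppose that $\sum_{i=1}^su_i\gamma(\tau_i)=0$ is a minimal relation with $s\leq n-1$. Then $d\tau_1,\dots,d\tau_{s-1}$ are independent, and $s\geq3$ by (a).

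Differentiate the relation in a direction that moves $\tau_1$ and fixes $\tau_2,\dots,\tau_{s-1}$, and do likewise for $\tau_2$. We find that the $s+1$ vectors
\[ \gamma'(\tau_1),\ \gamma'(\tau_2),\ \gamma(\tau_1),\dots,\gamma(\tau_{s-1}) \]
lie in the span of $\gamma(\tau_1),\dots,\gamma(\tau_{s-1}),\gamma'(\tau_s)$. But they are generically independent, since their first maximal minor has leading coefficient $\pm(a_1-a_2)(a_3-a_4)$.

(c) Suppose first that the general $g\in\Gamma$ has a multiple root $\tau$ that varies with $g$. Then $n\geq3$, and by dimension $g$ is general among the elements with a multiple root at $\tau$. The vectors $\gamma,\gamma',\gamma''$ are generically independent, because $a_1,a_2,a_3$ are distinct in $\F$. So $g''(\tau)\neq0$, and the tangent hyperplane to $\Gamma$ at $g$ is $\{\dot g(\tau)=0\}$. By (a), this determines $\tau$. It also shows that $\Gamma$ is not a hyperplane, so $g$ has no constant root. Thus $\ram(g)=1$.

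It remains to treat a hyperplane $\Gamma$, orthogonal to a vector $(v_j)$, when only constant roots contribute to $\ram(g)$. In type $A$ none contributes, as $\gamma$ and $\gamma'$ are everywhere independent. In types $B$ and $C$, a contributing root satisfies
\[ t^{a_j}-t^{-a_j}=b\,v_j,\qquad a_j(t^{a_j}+t^{-a_j})=b'v_j\qquad(1\leq j\leq n) \]
for some scalars $b,b'$. Hence $v_j^2(b'^2/a_j^2-b^2)=4$. So all $v_j\neq0$, and the cases $j=1,2$ determine $b^2$ and $b'^2$. The vector $(t^{a_j})$ is then determined up to sign and up to inverting $t$. By primitivity, $\tau$ is unique.

Finally $(t\,d/dt)^2g_j=a_j^2g_j$, and $(a_j^2v_j)$ is not proportional to $(v_j)$. So the combination of the $g_j$ corresponding to $g$ vanishes at $t$ to order exactly two if $b\neq0$, and exactly three if $b=0$. This means a double root $\tau\neq\pm2$ or a simple root $\tau=\pm2$.
\end{proof}

Now suppose that $\Sing\chi_{\lambda-\rho}$ has a component of dimension $n-2$, and take a general point of it. Put $\Pi=\prod(\tau-\tau_i)$. Up to sign, the character is the determinant of the map $\cV\to\F[\tau]/(\Pi)$. Let $e\geq1$ be the dimension of the kernel. A non-zero $g$ has finitely many roots, so the kernels sweep out a subvariety of $\PP\cV$ of dimension $n-3+e$. By Lemma \ref{lem:curve}(b) we have $e=1$. By (c), the kernel is spanned by an element $g$ with $\ram(g)\leq1$.

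Let $\psi\neq0$ be a linear form on $\F[\tau]/(\Pi)$ that kills the image of $\cV$. The derivative, with respect to $\tau_i$, of the remainder of $g$ modulo $\Pi$ is the class of $g/(\tau-\tau_i)$. So the derivative of the determinant is a non-zero multiple of $\psi(g/(\tau-\tau_i))$. This must vanish, except when $\tau_i=\pm2$ in types $B$, $C$.

The class of $g/(\tau-\tau_i)$ spans the socle of the local factor of $\F[\tau]/(\Pi)$ at $\tau_i$, except when $g$ vanishes there to higher order than $\Pi$. Since $\ram(g)\leq1$, there are two possibilities. Either $\Pi$ is squarefree and at most one $\tau_i$ is subject to an exception, or $\Pi$ has one double root and there is no exception. In both cases $\psi$ is a multiple of the evaluation at one point. That point is a common zero of the $\gamma_j$, a contradiction. \qed

\section{Proof of Proposition \ref{prop:key} for $G_2$}\label{sec:G}

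Identify $P=Q$ with the ring of Eisenstein integers, so that the short roots are the six units. Then $W$ consists of the maps $\nu\mapsto u\nu$ and $\nu\mapsto u\bar\nu$, with $u$ a unit. Fix a ring homomorphism $P\to\F$. The differences $\lambda-u\bar\lambda$ are the elements $\langle\beta^*,\lambda\rangle\beta$. So $\lambda^6\neq\bar\lambda^6$ in $\F$, and by primitivity $\lambda P+\bar\lambda P=P$.

Put $g_n=\sum_uu^ne^u$, and let $g_{\rm long}$ be the sum of $e^\beta$ over the long roots. Then
\begin{align}
g_0^2-g_1g_{-1}&=g_{\rm long}+3g_0+12,\label{eq:g1}\\
g_1^2g_{-2}-g_{-1}^2g_2&=\pm\sqrt{-3}\,S(\rho).\label{eq:g2}
\end{align}
The first identity is a direct expansion. In the second, the left side is alternating, and $\rho$ is the only dominant regular weight that is a sum of three units; so it suffices to compare coefficients of $e^\rho$. By \eqref{eq:g1}, the functions $g_0$ and $g_1g_{-1}$ generate $\F[P]^W$.

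For $z\in T$ define $z_1,z_2\in T$ by $e^\nu(z_1)=e^{\lambda\nu}(z)$ and $e^\nu(z_2)=e^{\bar\lambda\nu}(z)$. Then $S(\lambda)(z)=g_0(z_1)-g_0(z_2)$. Apply the derivations $e^\nu\mapsto\nu e^\nu$ and $e^\nu\mapsto\bar\nu e^\nu$. If $S(\lambda)$ has multiplicity greater than $n$ at $z$, we get
\begin{equation}\label{eq:g3}
\lambda^ng_n(z_1)=\bar\lambda^ng_n(z_2),\qquad \bar\lambda^ng_{-n}(z_1)=\lambda^ng_{-n}(z_2).
\end{equation}

Let $z\in\Sing c$. By \eqref{eq:g3} for $n=0,1$, both $g_0$ and $g_1g_{-1}$ take equal values at $z_1$ and $z_2$. This remains true when one of $\lambda,\bar\lambda$ is zero in $\F$. So $z_2=\sigma z_1$ for some $\sigma\in W$. If $\sigma$ is a rotation, then \eqref{eq:g3} and $\lambda^6\neq\bar\lambda^6$ give $g_{\pm1}(z_1)=0$, so $z_1$ lies on a wall by \eqref{eq:g2}. We may therefore take $\sigma$ to be a reflection.

Since $\lambda\,\sigma(\nu)=\sigma(\bar\lambda\nu)$, the points $z$ and $\sigma z$ agree on $\bar\lambda P$. They then agree on $\sigma(\bar\lambda P)=\lambda P$ too, so $\sigma z=z$. Thus $z$ lies on a wall, and $S(\lambda)$ has multiplicity at least three at $z$.

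We have $g_n(z_2)=v^ng_{-n}(z_1)$ for a unit $v$. So \eqref{eq:g3} for $n=1,2$ shows that the left side of \eqref{eq:g2} vanishes at $z_1$. Hence $z_1$ is fixed by a reflection, and $g_n(z_1)=v'^ng_{-n}(z_1)$ for a unit $v'$. For $n=1,2,3$, equation \eqref{eq:g3} is now equivalent to $g_{\pm n}(z_1)=0$.

In particular $g_{\pm1}(z_1)=g_{\pm2}(z_1)=0$, so $e^u(z_1)$ depends only on $u^3$. Therefore $z_1$, $z_2$, and hence $z$, are trivial on the long roots. If $z=1$, the character takes the value $\dim V_{\lambda-\rho}$, which is non-zero in $\F$. If $z\neq1$, then $z_1$ has order three and $g_3(z_1)\neq0$. So $S(\lambda)$ has multiplicity exactly three at $z$, which lies on three walls. In both cases $c(z)\neq0$, a contradiction. \qed

\section{Proof of Proposition \ref{prop:key} for $D$ and $E$}\label{sec:DE}

The diagram has three corners $k,k',k''$. Let $z$ be an end of type $J$. Its \emph{values} are the numbers $x^\beta(z)$, for $\beta\in\Phi_J$ positive. A value $\zeta$ is good at $l$ when $\zeta^{m_l}=1$. By Lemma \ref{lem:ends}(b), each corner outside $J$ has a special value. There are at most three values. When there are three, one is the product of the others, so any two of them generate the same group.

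\subsection{Ends containing no corner}
There would be three values, special for $k$, $k'$ and $k''$. The last two are good at $k$, hence so is the first. This is impossible.

\subsection{Ends containing exactly one corner}
Let $J=\{k,j\}$. One value is $k'$-special and another is $k''$-special. So all values are good away from $k'$ and $k''$. It suffices to move $J$ off $k$, since the new end would need a $k$-special value.

Suppose that $j$ is not adjacent to $k$, and let $l$ be the neighbour of $k$. If $l$ is not adjacent to $j$, slide $k$ to $l$. Otherwise let $l'\neq l$ be another neighbour of $j$. One of the two values is good at $l'$, and after a swap in $\{k,l,j\}$ we may assume that it is $z_j$. Slide $j$ to $l'$, and then $k$ to $l$.

Suppose that $j$ is adjacent to $k$. If $j$ has a neighbour $l$ that is not a corner, shift $J$ to $\{j,l\}$. Otherwise $\Phi=D_4$, and we may take $J=\{1,2\}$, with $2$ the central node.

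In this last case, for $l=3,4$ let $S_l(t_1,t_2,t_3)$ be the alternating sum of type $A_2$ with labels $(m_1,m_2+m_l)$. At $z$ its matrix has, after scaling, the rows $(1,1,w_i)$ with $w_i=t_i^{-m_l}$. So $S_l(z)=0$, and the logarithmic gradient of $S_l$ at $z$ is a non-zero multiple of
\[ (w_2-w_3,\ w_3-w_1,\ w_1-w_2). \]
Expand along the node $4$, and let $Y$ be as in Lemma \ref{lem:ends}(b). Take local coordinates $u,v$ on $T_J$ at $z$ such that $u=0$ is the $4$-special mirror containing $Y$. As this mirror is bad at $4$, we have $\partial_vS_4(z)\neq0$. As it is good at $3$ while some value is not, $\partial_uS_3(z)\neq0$.

On $Y$, the equation $f_1=0$ reads $S_4+O(x_3^{m_3})=0$, so $v=O(x_3^{m_3})$. The equation $\partial_uf_0=0$ reads $O(v^2)+(\text{unit})\,x_3^{m_3}=0$. These are incompatible.

\subsection{Ends containing two corners}
Now every end consists of two corners. Let $J=\{k,k'\}$, with $z_k$ special for $k''$. We could slide $k$ to its neighbour unless that neighbour is adjacent to $k'$. So $\Phi=D_n$, and we may take $J=\{n-1,n\}$, with $\alpha_{n-1}=\varepsilon_{n-1}-\varepsilon_n$ and $\alpha_n=\varepsilon_{n-1}+\varepsilon_n$. Expand along the node $1$. By symmetry we may assume that $Y$ lies in the $1$-special mirror $x_{n-1}=\zeta$.

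Every boundary divisor of $Y$ contains a point of an orbit $wT_J$ with $w\in W_K$. Since $x_{n-1}$ is a unit at that point, $\alpha_{n-1}\in w\Phi_J$. This forces $w\Phi_J=\Phi_J$, so $x_n$ is a unit there too. Hence $x_n$ has no zero or pole on $Y$, and equals a constant $\xi$. Thus $Y$ is the coset $x_{n-1}=\zeta$, $x_n=\xi$, where $\xi^{m_n}=1\neq\xi$.

Write $\lambda=(\lambda_1,\dots,\lambda_n)$. We have
\[ f=\sum_\nu\pm x^{\lambda-\nu}\bigl(1-x_{n-1}^{\nu_{n-1}-\nu_n}\bigr)\bigl(1-x_n^{\nu_{n-1}+\nu_n}\bigr), \]
summed over $\nu\in W\lambda$ with $\nu_{n-1}>|\nu_n|$. The exponents of $x_1,\dots,x_{n-2}$ determine $\nu_1,\dots,\nu_{n-2}$, and these determine $\nu$ if none of them is zero. By primitivity, $\xi$ is bad at some node. We choose $\nu$ as follows.
\begin{itemize}
\item If $\xi$ is bad at a node $l\leq n-2$, take the largest such $l$ and put $\nu=(\lambda_1,\dots,\widehat{\lambda_l},\dots,\lambda_{n-1},\lambda_l,\lambda_n)$. Then $\nu_{n-1}+\nu_n=m_l+\dots+m_{n-2}+m_n$.
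\item Otherwise $\xi$ is bad only at $n-1$, so $m_{n-1}\neq m_n$ and $\lambda_n\neq0$. Put $\nu=(\lambda_1,\dots,\lambda_{n-3},\lambda_n,\lambda_{n-2},\lambda_{n-1})$. Then $\nu_{n-1}+\nu_n=m_{n-2}+m_{n-1}+m_n$.
\end{itemize}
In both cases the last factor of the term indexed by $\nu$ is non-zero on $Y$, and no other term has the same monomial in $x_1,\dots,x_{n-2}$. If $l=1$ in the first case, this term belongs to $y^mf_1$ and shows that $f_1\neq0$ on $Y$, against Lemma \ref{lem:obs}(a). In all other cases it belongs to $f_0$ and shows that $\partial f_0/\partial x_{n-1}\neq0$ on $Y$, against $Y\subset\Sing f_0$. \qed

\section{Proof of Proposition \ref{prop:key} for $F_4$}\label{sec:F}

Number the nodes $1,2,3,4$ from either end of the diagram. Everything below holds for both numberings. Expand along the node $4$, so that $m=m_4$. Put $\kappa=1$ if $\alpha_3$ is long, and $\kappa=2$ if it is short. On the \'etale cover of $T_K$ given by $x_1=(t_2/t_1)^\kappa$, $x_2=(t_3/t_2)^\kappa$, $x_3=t_3^{-2}$, we have
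\[ f_0\doteq\det([a_j]_{t_i}),\qquad f_1\doteq\det([b_j]_{t_i}), \]
where $a_3=m_3$, $a_2=a_3+\kappa m_2$, $a_1=a_2+\kappa m_1$ and $b_j=a_j+m$. By \eqref{eq:R}, the numbers $a_j$, $b_j$, $a_i\pm a_j$, $b_i\pm b_j$ $(i\neq j)$ are non-zero in $\F$.

The mirrors of $K$ are of two kinds. Those of the \emph{first kind} are $t_i=\theta$, with $\theta^{a_j}=\epsilon_j=\pm1$. Those of the \emph{second kind} are $t_i=\theta t_{i'}^{\pm1}$, with $\theta^{a_1}=\theta^{a_2}=\theta^{a_3}=\pm1$. In both cases the mirror is bad at $4$ exactly when $\theta^{2m}\neq1$.

Let $z$ be an end of type $J\subset K$. By Lemma \ref{lem:ends}(b), it lies on a curve $Y\subset Z$ contained in a $4$-special mirror $H$. Both the normal derivative of $f_0$ along $H$ and the restriction of $f_1$ to $H$ vanish on $Y$. We write them as determinants $R_0$, $R_1$, listing the three rows. On a mirror of the first kind, with remaining coordinates $s,t$,
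\[ R_0=\det(a_j\epsilon_j;\,[a_j]_s;\,[a_j]_t),\qquad R_1=\det(\epsilon_j;\,[b_j]_s;\,[b_j]_t). \]
On a mirror of the second kind, with coordinates $(\theta s,s,t)$ up to $W_K$,
\[ R_0=\det(a_j(s^{a_j}+s^{-a_j});\,[a_j]_s;\,[a_j]_t),\qquad R_1=\det(s^{b_j};\,s^{-b_j};\,[b_j]_t). \]
Estimates refer to a branch of $Y$ at $z$, and $\asymp$ means equality of orders.

\subsection{Ends of type $\{1,2\}$}
Here $H$ is of the second kind, $s\to\infty$ and $t/s\to\eta\in\F^*$. The top homogeneous part of $R_1$ is $\pm s^{-b_3}(s^{b_1}t^{b_2}-s^{b_2}t^{b_1})$, so $\eta^{a_1}=\eta^{a_2}$. The top part of $R_0$ gives $\det(a_j;1;\eta^{a_j})=0$. Hence $\eta^{a_j}=\sigma$ is independent of $j$.

Then $R_1$ vanishes on the line $t=\eta s$. Since $\eta$ is a simple root of the top part of $R_1$, this line is $Y$. On it, $R_0$ is $\sigma-\sigma^{-1}$ times a Laurent polynomial with leading coefficient $\pm(a_1-a_2)$. So $\sigma=\pm1$. Thus $Y=\{(\theta_1s,\theta_2s,\theta_3s)\}$ lies on three mirrors of $K$. As in Lemma \ref{lem:move}, $f_0$ has an ordinary triple point transversally to $Y$.

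Put $w_i=\theta_i^{2m}$; these are not all equal. On $Y$ the rows of $f_1$ are proportional to $(w_is^{b_j}-s^{-b_j})_j$. So, up to a non-zero constant, $t_1\partial f_1/\partial t_1$ is
\[ (w_2-w_3)\det\bigl(b_j(w_1s^{b_j}+s^{-b_j});\,s^{b_j};\,s^{-b_j}\bigr), \]
and similarly for $t_2,t_3$. This determinant has leading coefficient $\pm w_1(b_1-b_2)\neq0$. If the $w_i$ are distinct, all three derivatives are non-zero, against Lemma \ref{lem:obs}(b). If two of them are equal, then $Y$ lies on a wall and $df_1\neq0$ on $Y$, against Lemma \ref{lem:obs}(a).

\subsection{Ends of type $\{1,3\}$}
Suppose first that $H$ is of the second kind. Then $s\to\infty$ and $t\to\eta$, with $[a_3]_\eta=0$. Up to a factor $1+o(1)$ in each term,
\begin{align*}
R_0&\doteq(a_1-a_2)[a_3]_t-(a_1-a_3)s^{a_3-a_2}[a_2]_t+(a_2-a_3)s^{a_3-a_1}[a_1]_t,\\
R_1&\doteq[b_2]_t-s^{a_3-a_2}[b_3]_t-s^{a_2-a_1}[b_1]_t.
\end{align*}
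So $[b_2]_\eta=0$, and $R_1$ vanishes simply along $Y$. Hence $df_1$ is not a multiple of the differential of $H$. By Lemma \ref{lem:obs}(b), it is a multiple of the differential of the other branch of $f_0$, and by continuity this holds at $z$ as well.

On $T_J$ that branch is $x_3=z_3$, while $f_1$, divided by a monomial, restricts to $\pm(1-x_1^{m_1})(1-x_3^{m_3+m})$. It follows that $\eta^{2m}=1$, so $[a_2]_\eta=[b_3]_\eta=0$. Since $z_3\neq1$, primitivity gives $[a_1]_\eta\neq0$, and so $[b_1]_\eta\neq0$. Now $R_0=0$ gives $t-\eta\asymp s^{a_3-a_1}$, whereas $R_1=0$ gives $t-\eta\asymp s^{a_2-a_1}$. This is a contradiction.

Suppose next that $H$ is of the first kind. Then $s\to\infty$ and $t/s\to\eta$, with $\eta^{a_1-a_2}=1$. If $t=\eta s$ were a mirror of $K$, it would contain $Y$, and the previous case would apply. So it is not. With $M_{ij}=s^{a_i}t^{a_j}-s^{a_j}t^{a_i}$ we have
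\begin{align*}
R_0&=a_3\epsilon_3M_{12}-a_2\epsilon_2M_{13}+a_1\epsilon_1M_{23}+N_0,\\
(st)^{-m}R_1&=\epsilon_3M_{12}-\epsilon_2M_{13}+\epsilon_1M_{23}+N_1.
\end{align*}
Here $N_0$ has top part $\pm a_2(s^{a_1}t^{-a_3}-s^{-a_3}t^{a_1})$, and $N_1$ has degree $a_1-a_3-2m$.

If $\eta^{a_1-a_3}\neq1$, each equation gives $t/s-\eta\sim\text{const}\cdot s^{a_3-a_2}$. The two constants are in the ratio $a_2:a_3$, which is impossible. If $\eta^{a_1-a_3}=1$, then all $M_{ij}$ vanish on $t=\eta s$, and $\eta^{a_1+a_3}\neq1$. The first equation gives $t/s-\eta\asymp s^{-a_2-a_3}$, and the second gives $t/s-\eta=O(s^{-a_2-a_3-2m})$. This is again impossible.

By symmetry, there are no ends of type $\{3,4\}$ or $\{2,4\}$ either.

\subsection{Ends of type $\{1,4\}$}\label{ss:14}
Neither node can slide, so $z_1^{m_2}\neq1$ and $z_4^{m_3}\neq1$. For this case only, expand along the node $3$. The curve in $Z\cap\overline{T_{\{1,2,4\}}}$ through $z$ is given by $x_4=z_4$ and $f_{\{1,2\}}=0$. On it $x_1-z_1\asymp x_2^{m_2}$. The second coefficient of the expansion is, up to a monomial and a sign,
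\[ \bigl(1-x_1^{m_1}+O(x_2^{m_2+m_3})\bigr)\bigl(1-x_4^{m_3+m_4}\bigr). \]
It does not vanish on the curve, against Lemma \ref{lem:obs}(a).

\subsection{Ends of type $\{2,3\}$}
All ends now have this type. By Lemma \ref{lem:ends}(b), $z$ also lies on a $1$-special mirror $H'$, which plays the role of $H$ for the other numbering.

Suppose that $H$ is of the second kind. At each boundary point of $Y$ only one $t_i$ tends to $0$ or $\infty$. So $s$ is constant on $Y$, and $t$ is free. From $R_1=0$ we see that $s^{2a_j}=\sigma$ is independent of $j$, and then $R_0=0$ gives $\sigma=\pm1$. Hence every mirror through $z$ that is good at $2$ and $3$ is good at $1$. This contradicts the existence of $H'$.

So $H$ is of the first kind, that is, its root has the length of $\alpha_4$. By symmetry, the root of $H'$ has the length of $\alpha_1$. Thus $s\to\infty$ and $t\to\eta$, and after inverting $t$ if necessary,
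\[ (\eta/\theta)^{a_2}=(\eta/\theta)^{a_3}=\pm1,\qquad \eta^{2m}=\theta^{2m}\neq1,\qquad(\eta/\theta)^{a_1-a_2}\neq1. \]
Put $v=t/\eta-1$ and $\xi=s^{a_2-a_1}$. Then
\begin{align*}
R_0&\doteq\bigl(a_2\epsilon_2[a_3]_t-a_3\epsilon_3[a_2]_t\bigr)-\xi\bigl(a_1\epsilon_1[a_3]_t-a_3\epsilon_3[a_1]_t\bigr)+o(\xi),\\
R_1&\doteq\bigl((1+v)^{b_3}-(1+v)^{b_2}\bigr)\bigl(\eta^{2m}+(1+v)^{-b_2-b_3}\bigr)+O(\xi).
\end{align*}
From $R_1=0$ we get $v^2=O(\xi)$, and even $v=O(\xi)$ unless $\eta^{2m}=-1$. The first bracket in $R_0$ vanishes to order exactly three at $v=0$. So the second bracket vanishes at $v=0$, which means $[a_1]_\eta=0$. Therefore
\begin{equation}\label{eq:sign}
\eta^{a_1-a_2}=-\theta^{a_1-a_2}=\pm1,
\end{equation}
and the zero of the second bracket is simple.

All $[a_j]_\eta$ now vanish, so $R_0\doteq v\,(\text{unit}\cdot v^2+\text{unit}\cdot\xi)$. On $v=0$ we have $R_1=[m]_\eta\det(\epsilon_j;[b_j]_s;\eta^{a_j})$, which is not identically zero by \eqref{eq:sign}. Hence $v^2\asymp\xi$ on $Y$, and so $\eta^{2m}=\theta^{2m}=-1$. The orders of $\eta$ and $\theta$ are then divisible by the same power of $2$, and this contradicts \eqref{eq:sign}.

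This completes the proofs of Proposition \ref{prop:key} and Theorem \ref{thm:main}. \qed

\section{The other level sets}\label{sec:fibres}

We now prove Theorem \ref{thm:fibres}. We may assume that $a\neq0$, that $\lambda$ is primitive and that $L=\frac1MQ$. Write $\mu=\lambda-\rho=\sum q_l\alpha_l$, so that
\[ q_k=\sum_l(m_l-1)\langle\omega_k^*,\omega_l\rangle>0. \]
On $\tilde X$ the level set has the equation $c-ax^\mu=0$, which agrees with $c=0$ on the boundary. Let $Z\subset X$ now be the closure of the image of the components of codimension two of $\Sing(\chi_\mu-a)$. If $Z$ is empty, Section \ref{ss:proof} shows that the level set is normal and irreducible.

Lemmas \ref{lem:ends} and \ref{lem:move} remain valid for proper subsets of $\Delta$, and $Z$ is empty if it has no end. Lemma \ref{lem:obs} is to be applied to $f-ax^\mu\delta$. So its part (a) remains valid if $q_k>m_k$, and its part (b) if $q_k>2m_k$.

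\subsection{Types $D$, $E$ and $F$}
In type $E$, Lemma \ref{lem:obs} was not used. In type $D$ we used only part (a), at a corner $k$ with a $k$-special mirror. Then $m_l\geq2$ for all $l\neq k$, so $q_k\geq m_k-1+\frac32$.

In type $F_4$, a $4$-special mirror forces $m_3\geq2$, so $q_4\geq2(m_4-1)+3$. In Section \ref{ss:14} we have $m_4\geq2$, so $q_3\geq6(m_3-1)+3$. Hence $Z$ is empty in all these types.

\subsection{Types $A$, $B$ and $C$}
Number the nodes $1,\dots,r$ as usual. In Steps 1--3, $z$ is an end of type $J$, $k\notin J$ is a corner, and $Y$ is as in Lemma \ref{lem:ends}(b), inside a $k$-special mirror $H$. In type $A$ we may take $k=r$. The existence of $H$ gives $m_l\geq2$ for all $l<r$ with $l\neq k$; in type $B$ this uses that $m_r$ is odd.

We shall use the following consequence of Theorem \ref{thm:main}. For connected $I$, a component of $f_I=0$ that is stable under a non-trivial one-parameter subgroup of $T_I$ is a mirror of $I$.

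\emph{Step 1. We have $q_k>m_k$.} In types $B$ and $C$, $q_1\geq m_1-1+(r-2)$ if $k=1$, and $q_r\geq2(m_r-1)+3$ if $k=r$.

In type $A$, differentiate $(f-ax^\mu\delta)/\delta_K$ with respect to $y$. On $Z$ we get
\[ m\,y^m\bigl(f_1/\delta_K+O(y)\bigr)=a\,q_r\,x^\mu\bigl(1+O(y)\bigr). \]
So $q_r\geq m_r$. Suppose that equality holds. Then on $Y$ the function $f_1/\delta_K$ is a non-zero multiple of $\prod_{l<r}x_l^{q_l}$. Also, the relations $q_{l-1}-2q_l+q_{l+1}=1-m_l$ give $q_l\leq q_{r-1}=m_r+1$ for all $l$.

Let $H$ be $t_i=\zeta t_j$. Some ratio $t_{j'}/t_j$ is not constant on $Y$, so it vanishes on a boundary divisor of $Y$. After applying an element of $W_K$, this divisor lies in $x_l=0$, with $i,j\leq l<r$. On $H$ the terms of $f$ cancel in pairs, unless the exponent $a_{r+1}$ is assigned to $t_i$ or $t_j$. So on $H$ the function $f_1/\delta_K$ is divisible by $x_l^{m_l+\dots+m_r}$. This gives $q_l\geq m_r+2$, a contradiction.

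\emph{Step 2. Either $Y$ lies on a second mirror of $K$, or $K$ has type $B$ or $C$ and two coordinates $t_i$ are constant on $Y$.}

Write $f_0$ and $f_1$ as determinants in variables $t_1,\dots,t_n$, as in Section \ref{sec:ABC}. They differ in one column. Let $\cV$ be the span of the columns $g_j$ of $f_0$, and $\cV'$ the span of the common columns. Up to $W_K$, the mirror $H$ is $t_1=\theta t_2$ or $t_1=\theta$. A row operation gives
\[ f_1|_H\doteq b\cdot{\det}_{\cV'}(t_2,\dots,t_n). \]
Here $b=1$, except when $K$ has type $B$ or $C$ and $H$ is $t_1=\theta t_2$. In that case $b$ is a binomial in $t_2$. If $b$ vanishes on $Y$, we are done.

Otherwise, at a general point of $Y$ some non-zero $g\in\cV'$ vanishes at $t_2,\dots,t_n$. In these coordinates $\dim Y=n-2=\dim\PP\cV'$. So $g$ is general in $\cV'$ and has simple roots. The normal derivative of $f_0$ along $H$ vanishes too. So some non-zero element of $\cV$ vanishes at $t_2,\dots,t_n$ and has a multiple root, at $t_2$ or at $\theta$. It is independent of $g$. Hence $f_0$ vanishes for every value of $t_1$, and the resulting cylinder is a second mirror of $K$ containing $Y$.

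\emph{Step 3. The type is $B$ or $C$, $J=\{r-1,r\}$, and two coordinates are constant on $Y$.}

Suppose not. By Step 2, $Y$ lies on two mirrors of $K$, and $J$ has type $A_2$ or $A_1\times A_1$. All mirrors through $z$ are then good at the other corner $k'$. So $k'\in J$, by Lemma \ref{lem:ends}(b). If $J$ has type $A_2$, we can shift it off $k'$, which is impossible for the same reason. So $J$ has type $A_1\times A_1$, and both mirrors are $k$-special.

Let $u,v$ be local equations of the two mirrors. Write $f_0=Uuv+\cdots$ and $f_1=\ell_1u+\ell_2v+\cdots$, with coefficients that are functions on $Y$. By Step 1, the critical value of $f-ax^\mu\delta$ with respect to $u,v$ is
\[ (f-ax^\mu\delta)|_{u=v=0}-y^{2m}\ell_1\ell_2/U+o(y^{2m}). \]
It vanishes identically, and $y^{2m}$ does not occur in $f$. So $\ell_1\ell_2/U$ vanishes wherever $\delta_K$ vanishes on $Y$. We contradict this by computing $\ell_1,\ell_2$ from the formula for $f_1|_H$ in Step 2.

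If $K$ has type $A$, then $Y=\{(\theta s,s,\theta't,t,\dots)\}$. Along $s=t$, the confluent determinants $U,\ell_1,\ell_2$ vanish to orders exactly $4,2,2$.

If $K$ has type $B$ or $C$, then $Y=\{(\theta s,s,\eta,\dots)\}$. The elements of $\cV$ and $\cV'$ are odd functions of $\log(s/\eta)$, with orders of vanishing $1,3,5,\dots$. Along $s=\eta$, the function $U$ therefore has order $7$, and $\ell_1\ell_2$ has order $6+\operatorname{ord}b\leq7$.

In both cases $\delta_K$ vanishes along this divisor and $\ell_1\ell_2/U$ does not. This proves Step 3.

\emph{Step 4. There is no end of type $\{1,r\}$, unless $\Phi=A_r$ and $\mu=\omega_1+\omega_r$.}

Let $z$ be such an end. Then $m_1,m_r\geq2$, and the formula for $q_2$ gives $q_2>m_2$ outside the excepted case. By Step 3 the node $1$ cannot slide, so $z_1^{m_2}\neq1$. Expand along the node $2$. The component of $Z$ through $z$ in $x_2=0$ is $\{z_1\}\times Y'$, where $Y'$ is a component of $f_{\{3,\dots,r\}}=0$.

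By Lemma \ref{lem:obs}(a), the first two coefficients in the expansion of $f_{\{2,\dots,r\}}$ along the node $2$ both vanish on $Y'$. They are determinants in $n$ variables with $n-1$ common columns. These columns are dependent only on a set of dimension at most $n-2$, and $\dim Y'=n-1$. So at a general point of $Y'$ the two other columns lie in their span. Hence $f_{\{2,\dots,r\}}$ vanishes on the cylinder over $Y'$. It follows that the mirror $x_r=z_r$ is $1$-special.

In type $A$ we can now slide $r$ to $r-1$, against Step 3. In types $B$ and $C$, one of $z_r,z_r^2$ is a number $\zeta$ with $\zeta^{m_2}=1\neq\zeta^{m_1}$. The points $(z_1,0)$ and $(0,\zeta)$ of the curve $f_{\{1,2\}}=0$ lie on no mirror of $\{1,2\}$. By Theorem \ref{thm:main}, they lie on the same component. So there is an end of type $\{2,r\}$, against Step 3.

\emph{Step 5. Conclusion.} In type $A$ we have shown that $Z$ is empty unless $\mu=\omega_1+\omega_r$. In that case $\chi_\mu+1=(\sum t_i)(\sum t_i^{-1})$. At a critical point where this product is non-zero, all the $t_i^2$ are equal. There are only finitely many such points in $T$, so $Z$ is empty for $a\neq-1$.

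In types $B$ and $C$, suppose that $\chi_\mu-a=FG$ with non-units $F,G$. By connectedness, the closures of their zero sets meet in codimension two, and the intersection lies over $Z$. Put $K=\Delta\setminus\{1\}$ and apply Steps 3 and 4. After a translation by $W$, we obtain on the cover of $T_K$ a factorization $c_K\doteq F_KG_K$ into non-units, with two coordinates constant on each component of $F_K=G_K=0$.

A $1$-special mirror $x^\beta=\zeta$ exists. So $c_K$ has factors of the form $t_i-\zeta t_j^{\pm1}$, for every pair of the $r-1\geq3$ indices. Two mirrors of this form with different pairs of indices meet in a set on which no coordinate is constant. Hence all of them divide the same factor, say $F_K$.

It follows that the restriction of $G_K$ to $t_i=\zeta t_j$ is, up to a monomial, a function of $t_j$ alone, for every pair $i,j$. So $G_K$ vanishes on no component of a mirror $t_l=\eta$. It is not divisible by the function $C$ for $\Phi_K$ either, unless $C=1$. Indeed, that function involves every $t_l$, and by Lemma \ref{lem:sep} its extreme coefficients in $t_l$ do not vanish on $t_i=\zeta t_j$ when $l\neq i,j$. So $G_K$ is a unit, a contradiction. This proves Theorem \ref{thm:fibres}. \qed

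\begin{thebibliography}{DZ}

\bibitem[B]{B} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[DZ]{DZ} R. Dvornicich and U. Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. 222 (2009), 1982--2003.

\bibitem[J]{J} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[K]{K} B. Kadets, \emph{Sectional monodromy groups of projective curves}, arXiv:1809.07293.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mo]{Mo} M. Monge, \emph{Generation of the symmetric field by Newton polynomials in prime characteristic}, Rocky Mountain J. Math. 42 (2012).

\bibitem[R1]{R1} C. S. Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. 160 (2004), 683--704.

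\bibitem[R2]{R2} C. S. Rajan, \emph{On the irreducibility of irreducible characters of simple Lie algebras}, Trans. Amer. Math. Soc. 366 (2014), 6443--6481. We follow the version arXiv:1110.5300.

\bibitem[Ra]{Ra} J. Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. 276 (1987), 565--579.

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem[Z]{Z} A. Zab{\l}ocki, \emph{On irreducibility of certain Schur polynomials over fields of finite characteristic}, arXiv:1301.4279.

\end{thebibliography}

\end{document}
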